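\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\he}{h_{ex}}
\newcommand{\np}{\nabla^{\perp}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1:}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Stable solutions with many vortices]{Stable Ginzburg-Landau solutions with many vortices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Contreras and Serfaty: the Ginzburg-Landau functional has local minimizers with a prescribed, diverging number $N\lesssim\abs{\log\e}$ of vortices, which fill the coincidence set of an obstacle problem and asymptotically minimize the renormalized energy $W$. We split the energy around the field of the vortices themselves, truncated at a scale so small that the repulsion of close vortices exceeds the whole cost of their cores. The sharp lower bound then follows from the classical bound for one vortex. Neither mass displacement nor refined Jacobian estimates are used.
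\end{abstract}
\maketitle

\section{Introduction}

We consider, on a smooth bounded convex domain $\Omega\subset\R^2$, the Ginzburg-Landau energy
\begin{equation}\label{GL}
G_\e(u,A)=\frac12\int_\Omega\abs{\nabla_Au}^2+\abs{\curl A-\he}^2+\frac{(1-\abs u^2)^2}{2\e^2},
\end{equation}
where $\nabla_A=\nabla-iA$. The order parameter $u\in H^1(\Omega,\mathbb C)$ and the magnetic potential $A\in H^1(\Omega,\R^2)$ describe a superconductor in an applied field $\he>0$, and $\e$ is small; see \cite{Book} for background. Vortices are zeros of $u$ with nonzero degree. They are detected by the current and the vorticity,
\[
j(u,A)=(iu,\nabla_Au),\qquad \mu(u,A)=\curl\big(j(u,A)+A\big).
\]
We measure vorticities in the norm $\norm\cdot_*$ dual to the Lipschitz functions vanishing on $\partial\Omega$, normed by $\norm{\nabla\psi}_\infty$.

For global minimizers the number of vortices is dictated by $\he$. Local minimizers with a prescribed number $N$ of vortices were found in \cite{Branches} for bounded $N$, and in \cite[Chap.~11]{Book} for slowly diverging $N$. Contreras and Serfaty \cite{CS} reached $N$ of order $\abs{\log\e}$ and described their solutions down to the scale of the distance between vortices. Their proof draws on the upper and lower bounds of Sandier and Serfaty \cite{Vorlatt}, and through them on the mass displacement theory of \cite{improv}. Contreras and Jerrard \cite{CJ} later obtained existence for much larger $N$. They combine the refined Jacobian estimates of Jerrard and Spirn \cite{JSp} with a separation theorem for near-minimizers of a discrete energy, and do not derive the description in terms of $W$.

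Our purpose is to prove the whole theorem of \cite{CS} without these tools. We do not enlarge its range of parameters.

\subsection{Statement of main result}

\subsubsection*{The obstacle problem}
Let $h_{\e,N}$ minimize $\norm{h-\he}_{H^1(\Omega)}$ among functions with $h=\he$ on $\partial\Omega$ and $\int_\Omega\abs{-\Delta h+h}=2\pi N$. We take over the following description from \cite[Lemma 5.1 and Appendix A]{Vorlatt}. For $0<2\pi N<\he\abs\Omega$ there is $m_\e\in(0,1)$ such that $m_\e\he\le h_{\e,N}\le\he$ and
\begin{equation}\label{obst}
\mu_{\e,N}:=-\Delta h_{\e,N}+h_{\e,N}=m_\e\he\mathbf 1_\omega,\qquad m_\e\he\abs\omega=2\pi N,
\end{equation}
where $\omega=\omega_{\e,N}=\{h_{\e,N}=m_\e\he\}$. The set $\omega$ is convex because $\Omega$ is; see \cite{DM}.

\subsubsection*{Range of parameters}
The integers $N=N(\e)$ and the fields $\he=\he(\e)$ satisfy, for constants $0<c<1$, $K>0$ and $s_0<\frac17$,
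\begin{equation}\label{range}
1\ll N\le\min\Big\{c\,\frac{\he\abs\Omega}{2\pi},\,K\log\frac1{\e\sqrt\he}\Big\},\qquad \he\lesssim\e^{-s_0}.
\end{equation}
As in \cite{CS}, we assume without loss of generality that $m_\e\to m$. We set $\ell=\he^{-1/2}$ and
\[
G_\e^N=\tfrac12\norm{h_{\e,N}-\he}^2_{H^1(\Omega)}+2\pi N\he(1-m_\e).
\]
The objects $\mathcal A_m$, $W$ and $W_m$ are defined in the next subsection.

\begin{theorem}[Contreras--Serfaty]\label{main}
Assume \eqref{range}. For small $\e$, the functional $G_\e$ has a local minimizer $(u_\e,A_\e)$ in $H^1\times H^1$ with the following properties.
\begin{enumerate}
\item[(i)] There is a measure $\nu_\e=2\pi\sum_{i=1}^N\delta_{a_i}$, with $a_i\in\Omega$, such that $\norm{\mu(u_\e,A_\e)-\nu_\e}_*\le\e^{2/3}$.
\item[(ii)] As $\e\to0$,
\[
G_\e(u_\e,A_\e)=G_\e^N+\pi N\log\frac1{\e\sqrt\he}+NW_m-2\pi N\he(1-m_\e)+o(N).
\]
\item[(iii)] For $1<p<2$, $\norm{\mu(u_\e,A_\e)-\mu_{\e,N}}_{W^{-1,p}(\Omega)}\le C_p\sqrt N$, with $C_p$ depending only on $p$ and $\Omega$.
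\item[(iv)] Let $1<p<2$ and extend $j_\e=j(u_\e,A_\e)$ by zero. Let $P_\e$ be the law on $L^p_{loc}(\R^2,\R^2)$ of $\ell j_\e(x+\ell\,\cdot)$, for $x$ uniform in $\omega$. Along a subsequence, $P_\e$ converges weakly to a translation invariant probability measure $P$, and $P$-a.e.\ $j$ belongs to $\mathcal A_m$ and minimizes $W$ there.
\end{enumerate}
\end{theorem}

We have corrected three misprints of the arXiv version of \cite{CS}: a factor $\frac12$ and a sign in $G_\e^N$, a factor $2\pi$ in the constant $\gamma$ below, and the direction of the blow-up in (iv).

\subsection{The renormalized energy $W$}
Let $\mathcal A_m$ be the set of fields $j$ on $\R^2$ with $\dive j=0$ and $\curl j=\nu-m$, where $\nu=2\pi\sum_{p\in\Lambda}\delta_p$, the set $\Lambda$ is discrete, and $\nu(B_R)=O(R^2)$ as $R\to\infty$.

\begin{definition}[\cite{Vorlatt}]
For $j\in\mathcal A_m$ and a compactly supported Lipschitz function $\chi\ge0$, put
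\[
W(j,\chi)=\lim_{\tau\to0}\Big(\frac12\int_{\R^2\setminus\bigcup_pB(p,\tau)}\chi\abs j^2+\pi\log\tau\sum_{p\in\Lambda}\chi(p)\Big).
\]
Then $W(j)=\limsup_{R\to\infty}W(j,\chi_R)/\abs{B_R}$, where the cutoffs $\chi_R$ are uniformly Lipschitz, supported in $B_R$ and equal to $1$ on $B_{R-1}$.
\end{definition}

Let $u_0=\rho_0(\abs x)x/\abs x$ be the radial degree one solution of $-\Delta u=u(1-\abs u^2)$ in $\R^2$. It satisfies $0\le1-\rho_0(s)\le Cs^{-2}$. The core energy of \cite{BBH,miro} is
\[
\gamma=\lim_{R\to\infty}\Big(\frac12\int_{B_R}\abs{\nabla u_0}^2+\frac{(1-\abs{u_0}^2)^2}2-\pi\log R\Big).
\]
We set
\[
w_m=\frac{2\pi}m\min_{\mathcal A_m}W,\qquad W_m=w_m+\gamma .
\]
A proof that the triangular lattice achieves this minimum was recently announced in \cite{OAI}. We do not rely on it.

\subsection{The local minimization method}
Set
\[
\xi=\he-h_{\e,N},\qquad \xi_{\max}=\he(1-m_\e),\qquad \zeta=\xi_{\max}-\xi\ge0,
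\]
and let $D=\{\zeta\le\xi_{\max}/2\}$. For $a\in D^N$ write $\nu_a=2\pi\sum_i\delta_{a_i}$. We minimize $G_\e$ over
\[
S_{\e,N}=\big\{(u,A):\ \norm{\mu(u,A)-\nu_a}_*\le\e^{2/3}\text{ for some }a\in D^N\big\}.
\]
This is a coarser form of the class used in \cite{CJ}: here the points are not required to be near-optimal, or even distinct.

The energy is analyzed with the splitting of \cite{Vorlatt,CS}, which we write for an arbitrary function. For $V\subset\Omega$ let
\[
E(u,A;V)=\frac12\int_V\abs{\nabla_Au}^2+\frac{(1-\abs u^2)^2}{2\e^2}.
\]

\begin{lemma}\label{identity}
Let $\varphi$ be Lipschitz and vanish on $\partial\Omega$. Put $A_1=A-\np\varphi$ and
\[
J=E(u,A_1;\Omega)+\tfrac12\norm{\curl A-\he-\varphi}_2^2 .
\]
Then
\[
G_\e(u,A)=J+\langle\mu(u,A)-\he,\varphi\rangle-\frac12\norm\varphi_{H^1}^2+\frac12\int_\Omega(1-\abs u^2)\abs{\nabla\varphi}^2 .
\]
\end{lemma}

\begin{proof}
Expand $\abs{\nabla_{A_1}u}^2=\abs{\nabla_Au}^2+2\np\varphi\cdot j(u,A)+\abs u^2\abs{\nabla\varphi}^2$ and the second square in $J$. Then use $\int\np\varphi\cdot j=-\langle\curl j,\varphi\rangle$.
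\end{proof}

In \cite{Vorlatt,CS} one takes $\varphi=-\xi$, so that all the interaction between vortices remains in $J$. We take for $\he+\varphi$ the London field of the points $a_i$, truncated at distance $\eta=\e^{3/5}$ from them. The interaction then becomes an explicit Coulomb energy, and $J$ has only the cores to account for. A core of radius $\eta$ costs about $\frac25\pi\abs{\log\e}$. A point with a neighbor within distance $\sqrt\e$ raises the Coulomb energy by about $\frac5{12}\pi\abs{\log\e}$ or more. Since $\frac5{12}>\frac25$, \emph{we need no lower bound on $J$ near such points}, and near the others the bound for one vortex applies. This observation is the main simplification.

Several other ideas are borrowed. The truncation of charges and its near monotonicity go back to Onsager, and were applied to renormalized energies in \cite{RS,PS}. Averaging over blow-up centers and using the ergodic theorem is the method of \cite{Vorlatt}. Our test configuration, a crystal with a layer of random points around it, is inspired by \cite{LLS}.

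\medskip
In Section 2 we state the three results that we quote and introduce the truncated Coulomb energy. Section 3 contains the upper bound and Section 4 the lower bound. In Section 5 we show that minimizers are interior to $S_{\e,N}$ and finish the proof.

\section{Preliminaries}

Throughout, $\e$ is small, $L=\abs{\log\e}$, and $C$ is independent of $\e$. We use constantly that
\[
N\le KL,\qquad N\ell^2\le\abs\Omega,\qquad \he\le\e^{-1/7}.
\]
We also use that $\norm{\curl Y}_*\le\norm Y_1$ and
\begin{equation}\label{mu}
\mu(u,A)=\curl\big((iu,\nabla u)+(1-\abs u^2)A\big).
\end{equation}
The space $H^{-1}$ is the dual of $H^1_0(\Omega)$ with the full $H^1$ norm.

\subsection{Quoted results}
The first result concerns $W$ alone.

\begin{theorem}[{\cite[Theorem 1]{Vorlatt}}]\label{thW}
The function $W$ is Borel and does not depend on the choice of cutoffs. Its minimum over $\mathcal A_m$ is finite and attained. There is a minimizing sequence of fields, each periodic with respect to a square lattice.
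\end{theorem}

The second is the lower bound for one vortex in a disc.

\begin{theorem}[{\cite[Theorem 5.3]{AP}}]\label{thone}
Let $\e'\to0$ and $u_{\e'}\in H^1(B_1,\mathbb C)$. If $\curl(iu_{\e'},\nabla u_{\e'})\to2\pi\delta_0$ in the norm $\norm\cdot_*$ of $B_1$, then
\[
\frac12\int_{B_1}\abs{\nabla u_{\e'}}^2+\frac{(1-\abs{u_{\e'}}^2)^2}{2\e'^2}\ge\pi\abs{\log\e'}+\gamma-o(1).
\]
\end{theorem}

The third is the ball construction \cite{Jer,San} with the Jacobian estimate \cite{JS}, both to leading order only.

\begin{theorem}\label{thballs}
Let $u\in H^1(\Omega,\mathbb C)$ satisfy $E(u,0;\Omega)\le L^4$. There are disjoint balls $B'_k\subset\Omega$, with centers $b_k$ and radii at most $\e^{3/4}$, and nonzero integers $d_k$, such that
\begin{gather*}
E(u,0;B'_k)\ge\big(\tfrac\pi4-o(1)\big)\abs{d_k}L\quad\text{uniformly in $k$},\\
\Big\Vert\curl(iu,\nabla u)-2\pi\sum_kd_k\delta_{b_k}\Big\Vert_*\le C\e^{3/4}L^4 .
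\end{gather*}
\end{theorem}

This is Jerrard's construction as stated in \cite[Proposition 2.1]{improv}, with total radius $\e^{3/4}$ and $\overline C=L^4$, followed by \cite[Theorem 6.1]{Book}. One reduces to smooth maps with $\abs u\le1$ by truncation and density.

\subsection{The coincidence set}

\begin{lemma}\label{geom}
We have $1/C\le m_\e\le1-1/C$, $\norm{\nabla\xi}_\infty\le C\he$ and $\dist(D,\partial\Omega)\ge1/C$. The diameter and the perimeter of $\omega$ are at most $C\ell\sqrt N$.
\end{lemma}

\begin{proof}
Let $h_0>0$ solve $\Delta h_0=h_0$ with $h_0=1$ on $\partial\Omega$, and write $h_{\e,N}/\he=h_0+h_1$. By \eqref{obst} and the standard bounds on the Green function, $h_1\ge0$ and $\norm{h_1}_{C^1}\le C\abs\omega^{1/2}$. This gives $m_\e\ge\min h_0$ and the gradient bound. If $m_\e\to1$ along a sequence, then $h_{\e,N}/\he\to1$ uniformly. Hence $m_\e\mathbf 1_\omega\to1$ in distributions, contradicting $m_\e\abs\omega\le c\abs\Omega$. The bound on $\dist(D,\partial\Omega)$ follows.

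Next we recall why a minimum point $x_0$ of $h_0$ is nondegenerate (cf.\ \cite{CC}). For a unit vector $e$, the function $z=\partial_eh_0$ solves $\Delta z=z$, and on $\partial\Omega$ it has the sign of the normal component of $e$. By convexity and the maximum principle, $\{z>0\}$ and $\{z<0\}$ are connected. If $\nabla z(x_0)=0$, at least four sectors of alternating signs would meet at $x_0$. The Jordan curve theorem forbids this.

On $\omega$ we have $h_0\le\min h_0+C\abs\omega^{1/2}$ and $\abs{\nabla h_0}=\abs{\nabla h_1}\le C\abs\omega^{1/2}$. So if $\abs\omega$ is small, the connected set $\omega$ lies near one minimum point $x_0$, where $\abs{x-x_0}\le C\abs{\nabla h_0(x)}$. In all cases $\diam\omega\le C\abs\omega^{1/2}\le C\ell\sqrt N$. Convexity then bounds the perimeter.
\end{proof}

\subsection{Truncated fields}
Let $a\in D^N$ and $0<t\le\ell$. Denote by $\delta_x^t$ the uniform probability measure on $\partial B(x,t)$, and put
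\[
\nu_a^t=2\pi\sum_i\delta^t_{a_i},\qquad f_t=\sum_i\log^+\frac t{\abs{\,\cdot-a_i}} .
\]
Then $-\Delta f_t=\nu_a-\nu_a^t$, $\norm{f_t}_1\le CNt^2$ and $\norm{f_t}_2\le CNt$. Let $v$ solve $-\Delta v+v=\nu_a-\mu_{\e,N}$ with $v=0$ on $\partial\Omega$. The function $v_t=v-f_t$ belongs to $H^1_0(\Omega)$, and
\begin{equation}\label{vt}
-\Delta v_t+v_t=\nu_a^t-\mu_{\e,N}-f_t .
\end{equation}
The truncated Coulomb energy is
\[
F_t(a)=\frac12\norm{v_t}_{H^1}^2+\pi N\log\frac t\ell .
\]

\begin{lemma}\label{mono}
For $0<s<t\le\ell$,
\[
\pi\sum_{i\ne k}\log^+\frac t{\abs{a_i-a_k}+s}-CN\frac{t^2}{\ell^2}\le F_s(a)-F_t(a)\le2\pi\sum_{i\ne k}\log^+\frac{3t}{\abs{a_i-a_k}} .
\]
\end{lemma}

\begin{proof}
We have $v_s-v_t=g=\sum_ig_i$, where $g_i=\log^+\big(t/\max(\abs{\,\cdot-a_i},s)\big)$. Test the sum of the equations \eqref{vt} for $s$ and $t$ against $g$. The terms $i=k$ contribute $\pi N\log(t/s)$, and we are left with
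\[
F_s-F_t=\pi\sum_{i\ne k}\int g_i\,d(\delta^s_{a_k}+\delta^t_{a_k})-\frac12\int g\,(2\mu_{\e,N}+f_s+f_t).
\]
Since $0\le g,f_s\le f_t$, the last integral lies between $0$ and $C(N\he+N^2)t^2\le CNt^2/\ell^2$. The lower bound follows from $\abs{x-a_i}\le\abs{a_i-a_k}+s$ on $\partial B(a_k,s)$. For the upper bound, only pairs with $\abs{a_i-a_k}<2t$ contribute. For these, $g_i\le\log(3t/\abs{\,\cdot-a_i})$ on both circles, and this function is superharmonic.
\end{proof}

From now on $A_1$ and $J$ are those of Lemma \ref{identity} for the choice
\[
\varphi=v_\eta-\xi,\qquad\eta=\e^{3/5}.
\]
Since $-\Delta\xi+\xi=\he-\mu_{\e,N}$, we have
\begin{equation}\label{phi}
(-\Delta+1)(v-\xi)=\nu_a-\he,\qquad(-\Delta+1)\varphi=\nu_a^\eta-\he-f_\eta .
\end{equation}
The points stay away from $\partial\Omega$. By elliptic regularity, $v-\xi+\sum_i\log\abs{\,\cdot-a_i}$ therefore has $C^1$ norm at most $C(N+\he)\le C\he$. Hence
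\begin{equation}\label{grad}
\begin{gathered}
\abs{\nabla\varphi(x)}\le C\he+\sum_{i:\,\abs{x-a_i}>\eta}\frac1{\abs{x-a_i}},\\
\norm{\nabla\varphi}_\infty\le CN/\eta,\qquad\norm{\nabla\varphi}_4^2\le CN^2/\eta .
\end{gathered}
\end{equation}
Define
\[
I_\e=\pi\log\frac\eta\e+\gamma=\frac{2\pi}5L+\gamma,\qquad\Gamma_\e=\frac12\norm\xi^2_{H^1}+N\Big(\pi\log\frac\ell\e+\gamma\Big).
\]
In this notation, item (ii) of the theorem reads $G_\e=\Gamma_\e+Nw_m+o(N)$.

\begin{lemma}\label{split}
If $\norm{\mu(u,A)-\nu_a}_*\le\e^{2/3}$ and $\norm{1-\abs u^2}_2\le C\e^{6/7}$, then
\[
G_\e(u,A)=\Gamma_\e+F_\eta(a)+(J-NI_\e)+2\pi\sum_i\zeta(a_i)+\int f_\eta\,d\nu_a^\eta+o(1).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{identity}. By \eqref{grad}, its last term is $O(N^2\e^{6/7}/\eta)=o(1)$, and replacing $\mu(u,A)$ by $\nu_a$ costs $O(N\e^{2/3}/\eta)=o(1)$. By \eqref{phi} and $v-\xi=\varphi+f_\eta$,
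\[
\langle\nu_a-\he,\varphi\rangle=\norm\varphi_{H^1}^2+\int f_\eta\,d\nu_a^\eta-\int f_\eta(\he+f_\eta),
\]
and the last integral is $o(1)$. Finally,
\[
\tfrac12\norm\varphi^2_{H^1}=\tfrac12\norm\xi_{H^1}^2+\tfrac12\norm{v_\eta}_{H^1}^2-\langle\xi,v_\eta\rangle_{H^1}.
\]
Since $\xi=\xi_{\max}$ on $\omega$, equation \eqref{vt} gives
\[
-\langle\xi,v_\eta\rangle_{H^1}=-\langle\nu_a^\eta-\mu_{\e,N}-f_\eta,\xi\rangle=2\pi\sum_i\zeta(a_i)+O(N\he\eta).
\]
The error is $o(1)$, and the lemma follows.
\end{proof}

For $j\in\mathcal A_m$ we use the same truncation,
\[
j_\tau=j+\np\sum_{p\in\Lambda}\log^+\frac\tau{\abs{\,\cdot-p}} .
\]
It agrees with $j$ outside the discs $B(p,\tau)$, and stays bounded in each of them as $\tau\to0$. Thus $W(j,\chi)=\lim_{\tau\to0}W_\tau(j,\chi)$, where
\[
W_\tau(j,\chi)=\frac12\int\chi\abs{j_\tau}^2+\pi\log\tau\sum_{p\in\Lambda}\chi(p).
\]

\section{Energy upper bound}

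We first place the points, and then build a configuration around them.

\begin{proposition}\label{points}
There is $a\in\omega^N$ with $\abs{a_i-a_k}>2\eta$ for $i\ne k$ and $F_\eta(a)\le Nw_m+o(N)$.
\end{proposition}

\begin{proof}
By Theorem \ref{thW} and a diagonal argument, it suffices to achieve $\limsup F_\eta(a)/N\le\frac{2\pi}mW(j)$ for a given $j\in\mathcal A_m$ that is periodic with respect to a square lattice. If a period square $Q$ contains $n$ points, then $m\abs Q=2\pi n$ and
\begin{equation}\label{per}
\frac{2\pi}mW(j)=\lim_{\tau\to0}\Big(\frac1{2n}\int_Q\abs{j_\tau}^2+\pi\log\tau\Big).
\end{equation}
Subtracting the mean of $j$ lowers $W$. So we may assume that $j=-\np H$ with $H$ periodic.

\step1 {\bf Choice of a grid.}
Take axes along the periods. The mean of $H$ on the horizontal line at height $y$ is a continuous periodic function of $y$. It is piecewise quadratic, with concave corners exactly at the heights of the points of $\Lambda$. At a minimum it therefore has no corner, and its derivative vanishes. The same holds for vertical lines. We obtain a grid of period squares which avoids $\Lambda$, and such that the normal derivative of $H$ has zero integral on each edge.

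Fix $\tau<\frac12$ so small that the discs $B(p,3\tau)$, $p\in\Lambda$, are disjoint and miss the grid. Dilate everything by $\lambda=\ell\sqrt{m/m_\e}$, so that the background density becomes $m_\e\he$, and put $t=\tau\lambda$. Let $U$ be the union of the closed squares contained in $\omega$, let $a'$ be the dilated points in $U$, and set $V=\omega\setminus U$. By Lemma \ref{geom}, only $O(\sqrt N)$ squares meet $\partial\omega$. Thus $\partial U$ has $O(\sqrt N)$ edges, and the number of points still to be placed is $N'=m_\e\he\abs V/2\pi=O(\sqrt N)$.

\step2 {\bf The crystal.}
Let $H^t$ be the dilate of $H-\sum_p\log^+(\tau/\abs{\,\cdot-p})$. For $\psi\in H^1_0(\Omega)$,
\[
\langle\nu^t_{a'}-\mu_{\e,N}\mathbf 1_U,\psi\rangle=\int_U\nabla H^t\cdot\nabla\psi-\int_{\partial U}\psi\,\partial_nH^t .
\]
By Step 1, on each edge of $\partial U$ we may subtract a constant from $\psi$. The trace and Poincar\'e inequalities then bound the integral on that edge by $C_j\norm{\nabla\psi}_{L^2(Q')}$, where $Q'\subset U$ is the adjacent square. Summing with Cauchy--Schwarz,
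\begin{equation}\label{crystal}
\norm{\nu^t_{a'}-\mu_{\e,N}\mathbf 1_U}_{H^{-1}}\le\Big(\frac Nn\int_Q\abs{j_\tau}^2\Big)^{1/2}+O(N^{1/4}).
\end{equation}

\step3 {\bf The remaining points.}
If $N'>0$, choose $N'$ points $a''$ independently and uniformly in $V$, and let $a=(a',a'')$. The mean of $\nu^t_{a''}$ is $(\mu_{\e,N}\mathbf 1_V)*\delta_0^t$. Its distance to $\mu_{\e,N}\mathbf 1_V$ in $H^{-1}$ is at most $t\norm{\mu_{\e,N}\mathbf 1_V}_2\le C\sqrt{N'}$. For $x,x'\in\omega$, the logarithmic potential and Lemma \ref{geom} give
\[
\norm{\delta_x^t-\delta_{x'}^t}^2_{H^{-1}}\le C\log(2+\abs{x-x'}/t)=O(\log N).
\]
By independence, the variance of $\nu^t_{a''}$ in $H^{-1}$ is $O(N'\log N)$.

Each point of $a'$ is at distance at least $3t$ from all other points of $a$. Hence the sum $\Sigma=\sum_{i\ne k}\log^+(3t/\abs{a_i-a_k})$ has mean at most $CN'^2t^2/\abs V\le CN'$. Likewise, two points lie within $2\eta$ of each other with probability at most $CN'\eta^2/\ell^2=o(1)$. By Markov's inequality, some outcome has all distances larger than $2\eta$ and satisfies
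\[
\norm{\nu^t_{a''}-\mu_{\e,N}\mathbf 1_V}^2_{H^{-1}}+\Sigma\le N^{3/4}.
\]

For this outcome, Lemma \ref{mono} gives $F_\eta\le F_t+o(N)$. We estimate $\norm{v_t}_{H^1}$ using \eqref{vt}, \eqref{crystal} and $\norm{f_t}_2\le C\tau\sqrt N$, and find
\[
\limsup_{\e\to0}\frac{F_\eta(a)}N\le\frac12\bigg[\Big(\frac1n\int_Q\abs{j_\tau}^2\Big)^{1/2}+C\tau\bigg]^2+\pi\log\tau .
\]
By \eqref{per}, the right-hand side tends to $\frac{2\pi}mW(j)$ as $\tau\to0$. A further diagonal argument concludes the proof.
\end{proof}

\begin{proposition}\label{upper}
The minimum of $G_\e$ over $S_{\e,N}$ is attained, and it is at most $\Gamma_\e+Nw_m+o(N)$.
\end{proposition}

\begin{proof}
Take $a$ from Proposition \ref{points}, and $A\in H^1$ with $\curl A=\he+v-\xi$. By \eqref{phi}, the field $A-\np(v-\xi)$ has curl $\nu_a$. It is thus the gradient of a phase $\theta$ defined modulo $2\pi$. Let $u=\rho e^{i\theta}$, where $\rho=\rho_0(\abs{x-a_i}/\e)/\rho_0(L)$ in $B(a_i,\e L)$ and $\rho=1$ outside these discs.

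Then $\norm{1-\abs u^2}_2\le C\sqrt N\e L$, and $\mu(u,A)-\nu_a=\curl\big((1-\rho^2)\np(v-\xi)\big)$. By \eqref{grad}, $\abs{\nabla(v-\xi)}\le CN/\abs{x-a_i}$ in $B(a_i,\e L)$. So $\norm{\mu(u,A)-\nu_a}_*\le CN^2\e L$, and $(u,A)\in S_{\e,N}$. Moreover,
\[
\abs{\nabla_{A_1}u}^2=\abs{\nabla\rho}^2+\rho^2\abs{\nabla f_\eta}^2,\qquad\curl A-\he-\varphi=f_\eta .
\]
The discs $B(a_i,\eta)$ are disjoint, so the definition of $\gamma$ gives $J=NI_\e+o(N)$. The terms $\sum\zeta(a_i)$ and $\int f_\eta\,d\nu_a^\eta$ vanish, and Lemma \ref{split} yields the bound.

The class is gauge invariant. In the Coulomb gauge ($\dive A=0$, with $A$ tangent to $\partial\Omega$), a minimizing sequence is bounded in $H^1\times H^1$, and $G_\e$ is weakly lower semicontinuous \cite[Chap.~3]{Book}. The field in \eqref{mu} passes to the limit weakly in $L^1$, and $D^N$ is compact. So a weak limit lies in $S_{\e,N}$ and is a minimizer.
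\end{proof}

\section{Lower bound and properties of minimizers}

Set $r=\e^{1/12}$, so that $\eta\ll r\ll\ell$. We begin with the Coulomb energy of arbitrary points. In what follows $x$ is uniform in $\omega$, and $\E$ denotes expectation. By \eqref{obst} and Fubini's theorem, every positive measure $\sigma$ satisfies
\begin{equation}\label{avg}
\E\,\sigma(B(x,R\ell))\le R^2\sigma(\R^2)/N .
\end{equation}
By Lemma \ref{geom}, for fixed $R>0$ and $z\in\R^2$,
\begin{equation}\label{folner}
\mathrm{Prob}\big(B(x,R\ell)\subset\omega\big)\to1,\qquad\abs{\omega\triangle(\omega+\ell z)}=o(\abs\omega).
\end{equation}

\begin{proposition}\label{coulomb}
Let $a=a(\e)\in D^N$ satisfy $F_r(a)\le C_0N$, and let $1<p<2$.
\begin{enumerate}
\item[(i)] $\norm v_{W^{1,p}}\le C\sqrt N$, with $C$ depending only on $p$, $\Omega$ and $C_0$.
\item[(ii)] Every sequence $\e\to0$ has a subsequence along which the law of $Y=-\ell\,(\np v)(x+\ell\,\cdot)$ on $L^p_{loc}$ converges to a translation invariant probability measure $P$ carried by $\mathcal A_m$, with
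\[
\liminf\frac{F_r(a)}N\ge\frac{2\pi}m\int W\,dP .
\]
\end{enumerate}
In particular, $F_r(a)\ge Nw_m-o(N)$.
\end{proposition}

\begin{proof}
We extend $v$ by zero outside $\Omega$.

\step1 {\bf A priori bounds.}
Lemma \ref{mono} with $s=r$ and $t=\ell,\ell/4$ gives
\begin{equation}\label{apriori}
\norm{v_\ell}^2_{H^1}+\norm{v_{\ell/4}}^2_{H^1}+\sum_{i\ne k}\log^+\frac\ell{\abs{a_i-a_k}+r}\le CN .
\end{equation}
So the numbers $n_i=\#\{k:\abs{a_k-a_i}\le\ell/2\}$ satisfy $\sum n_i\le CN$. A point of $B(a_i,\ell/4)$ lies in at most $n_i$ of the discs $B(a_k,\ell/4)$. By H\"older's inequality,
\[
\int\abs{\nabla f_{\ell/4}}^p\le\sum_in_i\int_{B_{\ell/4}}\frac{dy}{\abs y^p}\le C_pN\ell^{2-p}\le C_pN^{p/2}.
\]
Since $v=v_{\ell/4}+f_{\ell/4}$, this proves (i). In particular $\norm v_2\le C\sqrt N$.

\step2 {\bf Compactness.}
Let $p_i=(a_i-x)/\ell$ and $\nu'=2\pi\sum\delta_{p_i}$. Let
\[
Y_\tau=-\ell\,(\np v_{\tau\ell})(x+\ell\,\cdot)=Y+\np\sum_i\log^+\frac\tau{\abs{\,\cdot-p_i}} .
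\]
Whenever $B(x,R\ell)\subset\omega$, we have in $B_R$
\[
\dive Y=0,\qquad\curl Y=\nu'-m_\e-\ell^2v(x+\ell\,\cdot).
\]
By \eqref{avg}, the last term tends to $0$ in mean square on $B_R$. Also by \eqref{avg}, $\nu'(B_R)$ and $\norm{Y_1}^2_{L^2(B_R)}$ have bounded means, and hence so does $\norm Y_{L^1(B_R)}$. Divergence-free fields that are bounded in $L^1(B_R)$, with curls of bounded mass, form a precompact set in $L^p(B_{R-1})$. In view of \eqref{folner}, the laws of $(Y,\nu')$ are therefore tight, with the vague topology on measures, and their limits are translation invariant.

By Skorokhod's theorem we may assume that, along a subsequence, $(Y,\nu')\to(j,\nu)$ almost surely. Then $\dive j=0$ and $\curl j=\nu-m$, and $\nu/2\pi$ is a locally finite sum of Dirac masses. Moreover $Y_\tau\to j_\tau$ in distributions for each $\tau\le1$. By \eqref{apriori} and \eqref{avg}, the sums
\[
\sum_{i\ne k,\ p_i\in B_R}\log^+\frac1{\abs{p_i-p_k}+r/\ell}
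\]
have bounded means. By Fatou's lemma, almost surely no two points merge in the limit. Thus $\nu=2\pi\sum_{p\in\Lambda}\delta_p$ with $\Lambda$ discrete. We also have $\E\,\nu'(B_{1/4})^2\le C\sum n_i/N\le C$. Fatou's lemma and translation invariance now give
\begin{equation}\label{moment}
\E\Big(\nu(B_2)^2+\int_{B_1}\abs{j_1}^2\Big)<\infty .
\end{equation}

Fix a nonnegative $\chi\in C_c^\infty(B_{1/2})$ with $\int\chi=1$. The field $\E j$ is constant, so $\E\int\chi\,d\nu=m$. Wiener's ergodic theorem \cite{Wiener} then gives $\nu(B_R)=O(R^2)$ almost surely. So the law $P$ of $j$ is carried by $\mathcal A_m$.

\step3 {\bf Lower bound with truncation.}
Fix $0<\tau<1$. By Fubini's theorem, $\E\int\chi\abs{Y_\tau}^2\le\frac{m_\e}{2\pi N}\norm{\nabla v_{\tau\ell}}_2^2$. By Lemma \ref{mono}, $F_r\ge F_{\tau\ell}-CN\tau^2$. Lower semicontinuity, Fatou's lemma and $\E\sum_p\chi(p)=m/2\pi$ yield
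\begin{equation}\label{trunc}
\liminf\frac{F_r(a)}N\ge\frac{2\pi}m\,\E\,W_\tau(j,\chi)-C\tau^2 .
\end{equation}

\step4 {\bf Removing the truncation.}
Write $j_\tau=j_1-\np g$, where
\[
g=\sum_{p\in\Lambda}\log^+\frac1{\max(\abs{\,\cdot-p},\tau)} ,
\]
and let $\nu^\tau=2\pi\sum_p\delta_p^\tau$. Integration by parts gives
\[
\frac12\int\chi\big(\abs{j_\tau}^2-\abs{j_1}^2\big)=\frac12\int\chi g\,d(\nu^\tau+\nu^1-2m)+\int g\,\np\chi\cdot j_1+\frac14\int g^2\Delta\chi .
\]
Since $g\ge\abs{\log\tau}$ on each circle $\partial B(p,\tau)$,
\[
\frac12\int\chi g\,d\nu^\tau\ge\pi\abs{\log\tau}\sum_p\chi(p)-C\nu(B_2).
\]
Also $\norm g_{L^2(B_1)}\le C\nu(B_2)$. Hence, uniformly in $\tau$,
\[
W_\tau(j,\chi)\ge-C\Big(1+\nu(B_2)^2+\int_{B_1}\abs{j_1}^2\Big).
\]
By \eqref{moment} we may apply Fatou's lemma in \eqref{trunc} as $\tau\to0$. We find that $W(\cdot,\chi)\in L^1(P)$ and $\liminf F_r/N\ge\frac{2\pi}m\E\,W(j,\chi)$.

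Finally, $\chi_R=\chi*\mathbf 1_{B_{R-1/2}}$ is an admissible cutoff, and
\[
W(j,\chi_R)=\int_{B_{R-1/2}}W(j(z+\cdot),\chi)\,dz .
\]
The ergodic theorem therefore gives $\E\,W(j)=\E\,W(j,\chi)$, which proves (ii).
\end{proof}

For the rest of the paper, $(u,A)=(u_\e,A_\e)$ is a minimizer over $S_{\e,N}$ in the Coulomb gauge, and $a\in D^N$ satisfies $\norm{\mu(u,A)-\nu_a}_*\le\e^{2/3}$. We write $B_i=B(a_i,\eta)$.

We first compare with the energy without magnetic field. Proposition \ref{upper} gives $G_\e(u,A)\le C\e^{-2/7}$. Hence
\begin{equation}\label{rough}
\norm{1-\abs u^2}_2\le C\e^{6/7},\qquad\norm A_4\le C\e^{-1/7},\qquad\norm{A_1}_4^2\le CN^2/\eta .
\end{equation}
So Lemma \ref{split} applies, and \eqref{mu} gives
\begin{equation}\label{jac}
\norm{\mu(u,A)-\curl(iu,\nabla u)}_*\le C\e^{5/7}=o(\e^{2/3}).
\end{equation}
Moreover $\int\abs{1-\abs u^2}\abs{A_1}^2\le\e^{1/5}$. Since $\nabla u=\nabla_{A_1}u+iuA_1$, every $V\subset\Omega$ satisfies
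\begin{equation}\label{compare}
E(u,0;V)^{1/2}\le E(u,A_1;V)^{1/2}+\norm{A_1}_{L^2(V)}+\e^{1/10}.
\end{equation}

\begin{proposition}\label{lower}
The points $a_i$ are at mutual distances at least $\sqrt\e$, and the following hold.
\begin{enumerate}
\item[(i)] $G_\e(u,A)=\Gamma_\e+Nw_m+o(N)$ and $F_r(a)=Nw_m+o(N)$.
\item[(ii)] $\sum_i\zeta(a_i)=o(N)$.
\item[(iii)] $E(u,A_1;B_i)\le I_\e+o(N)$ uniformly in $i$, and
\[
E\big(u,A_1;\Omega\setminus\textstyle\bigcup_iB_i\big)+\norm{\curl A-\he-\varphi}_2^2=o(N).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Call $i$ \emph{isolated} if $\abs{a_i-a_k}\ge\sqrt\e$ for all $k\ne i$. Let $n$ be the number of indices that are not isolated.

\step1 {\bf Isolated points.}
Let $i$ be isolated. By \eqref{jac}, the map $u(a_i+\eta\,\cdot)$ satisfies the hypothesis of Theorem \ref{thone} with $\e'=\e/\eta$, since the error in the norm $\norm\cdot_*$ of the unit disc is at most $2\e^{2/3}/\eta$. Applying that theorem to the isolated index of least energy, we get $E(u,0;B_i)\ge I_\e-o(1)$ uniformly in $i$. By \eqref{grad} and \eqref{rough},
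\[
\norm{A_1}^2_{L^2(B_i)}\le C\eta\norm A_4^2+C\eta^2N^2/\e\le CN^2\e^{1/5}.
\]
So \eqref{compare} provides $\beta_\e\to0$ such that $E(u,A_1;B_i)\ge I_\e-\beta_\e$ for all isolated $i$. These discs are disjoint, and therefore
\[
X:=J-(N-n)(I_\e-\beta_\e)\ge0 .
\]

\step2 {\bf The other points.}
Each of them has a neighbor within distance $\sqrt\e$. Lemma \ref{mono} with $s=\eta$ and $t=r$ gives
\[
F_\eta(a)\ge F_r(a)+\pi n\log\frac r{2\sqrt\e}-o(N).
\]
For small $\e$,
\[
\pi\log\frac r{2\sqrt\e}-I_\e=\Big(\frac5{12}-\frac25\Big)\pi L-O(1)\ge\frac L{20}.
\]

\step3 {\bf Matching the bounds.}
Insert Steps 1 and 2 into Lemma \ref{split}, drop the nonnegative term $\int f_\eta\,d\nu_a^\eta$, and use Proposition \ref{upper}:
\[
F_r(a)+X+2\pi\sum_i\zeta(a_i)+\frac{nL}{20}\le G_\e(u,A)-\Gamma_\e+o(N)\le Nw_m+o(N).
\]
In particular $F_r(a)\le CN$, so Proposition \ref{coulomb} gives $F_r(a)\ge Nw_m-o(N)$. This proves (i) and (ii), as well as $X+nL=o(N)$. Since $N\le KL$, the integer $n$ is zero. Then $X$ is the sum of the nonnegative terms $E(u,A_1;B_i)-I_\e+\beta_\e$, $E(u,A_1;\Omega\setminus\bigcup B_i)$ and $\frac12\norm{\curl A-\he-\varphi}_2^2$. This gives (iii).
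\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Item (i) holds by the definition of $S_{\e,N}$, and item (ii) is in Proposition \ref{lower}. It remains to prove local minimality, (iii) and (iv).

\step1 {\bf The minimizer is interior.}
The field $A_1$ is divergence free and tangent to $\partial\Omega$. By \eqref{phi},
\[
\curl A_1=(\curl A-\he-\varphi)+\nu_a^\eta-f_\eta .
\]
Hence $\norm{A_1}_2\le C\norm{\curl A_1}_{H^{-1}}\le CN\sqrt L$. With \eqref{compare} and Proposition \ref{lower}(iii), this gives $E(u,0;\Omega)\le CL^3$. So Theorem \ref{thballs} applies, and by \eqref{jac},
\begin{equation}\label{better}
\Big\Vert\mu(u,A)-2\pi\sum_kd_k\delta_{b_k}\Big\Vert_*=o(\e^{2/3}).
\end{equation}
By \eqref{rough}, $\norm{A_1}^2_{L^2(B'_k)}\le CN^2\e^{3/4}/\eta=o(1)$. Thus \eqref{compare} gives
\[
E(u,A_1;B'_k)\ge\big(\tfrac\pi4-o(1)\big)\abs{d_k}L .
\]

Now use Proposition \ref{lower}(iii), where $o(N)=o(L)$. The energy outside $\bigcup B_i$ is $o(L)$, so each $B'_k$ meets some $B_i$ and lies in $B(a_i,2\eta)$. The energy in $B(a_i,2\eta)$ is at most $(\frac{2\pi}5+o(1))L$. Since $\frac24>\frac25$, this disc contains at most one ball $B'_k$, and then $\abs{d_k}=1$. The measures $2\pi\sum d_k\delta_{b_k}$ and $\nu_a$ differ by $o(\eta)$ in $\norm\cdot_*$. Testing them against $(3\eta-\abs{\,\cdot-a_i})^+$ shows that there is exactly one such ball, and that $d_k=1$.

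We may thus relabel so that $2\pi\sum d_k\delta_{b_k}=\nu_b$, with $\abs{b_i-a_i}\le2\eta$ for $1\le i\le N$. By Proposition \ref{lower}(ii),
\[
\zeta(b_i)\le\zeta(a_i)+C\he\eta=o(N)=o(\xi_{\max}),
\]
so $b\in D^N$. By \eqref{mu}, the vorticity is continuous from $H^1\times H^1$ to the norm $\norm\cdot_*$. In view of \eqref{better}, $S_{\e,N}$ contains a neighborhood of $(u,A)$. Hence $(u,A)$ is a local minimizer of $G_\e$. In particular it solves the Ginzburg-Landau equations, and $\abs u\le1$ by the maximum principle \cite[Chap.~3]{Book}.

\step2 {\bf Approximation of the current.}
Since $v-\xi=\varphi+f_\eta$,
\[
j_\e+\np(v-\xi)=(iu,\nabla_{A_1}u)+\np f_\eta+(1-\abs u^2)\np\varphi=e_1+e_2 ,
\]
where $e_2$ is the restriction of the first two terms to $\bigcup B_i$ and $e_1$ is the rest. Proposition \ref{lower}(iii), \eqref{grad}, \eqref{rough} and H\"older's inequality in each $B_i$ give
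\begin{equation}\label{errors}
\norm{e_1}_2^2=o(N),\qquad\norm{e_2}_p^p\le C_pN\eta^{2-p}L^{p/2}=o(N\ell^{2-p}).
\end{equation}

\step3 {\bf Items (iii) and (iv).}
We have
\[
\mu(u,A)-\mu_{\e,N}=\curl(e_1+e_2-\np v)+(\curl A-\he-\varphi)+v-f_\eta .
\]
By \eqref{errors} and Proposition \ref{lower}(iii), the fields $e_1$, $e_2$, $\curl A-\he-\varphi$ and $f_\eta$ are $o(\sqrt N)$ in $L^p$. By Proposition \ref{coulomb}(i) with $C_0=w_m+1$, we have $\norm v_{W^{1,p}}\le C_p\sqrt N$. As $\min h_0\le m\le1$, the constant depends only on $p$ and $\Omega$. This proves (iii).

Finally, $\nabla\xi=0$ on $\omega$. So \eqref{avg}, \eqref{folner} and \eqref{errors} show that $\ell j_\e(x+\ell\,\cdot)-Y\to0$ in probability in $L^p_{loc}$. Along a subsequence, $P_\e$ therefore converges to the measure $P$ of Proposition \ref{coulomb}. Since $F_r(a)/N\to w_m$, that proposition gives $\int W\,dP\le\min_{\mathcal A_m}W$. As $P$ is carried by $\mathcal A_m$, $P$-a.e.\ $j$ is a minimizer, and (iv) is proved.
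\end{proof}

\end{document}
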